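\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Two cubes and two minicubes]{On Waring's problem: a short proof\\ for two cubes and two minicubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lee represents almost all natural numbers $n$ by four positive cubes, with two of the variables bounded by $n^{192/869}$. We give a short proof, with the slightly smaller exponent $7/32$, in which the minor arcs require nothing deeper than Weyl's inequality and Hua's lemma.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Davenport \cite{Dav}, four positive cubes suffice to represent almost all natural numbers, and congruences modulo $9$ show that three do not. There is nevertheless room to make some of the four cubes small, and such summands are known as \textit{minicubes}. Br\"udern and Wooley \cite{BW} showed that, for almost all $n$, one of the variables may be bounded by $n^{5/36}$. Lee \cite{Lee} went on to treat two minicubes. Our aim is a short and elementary proof of Lee's main theorem.

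For $\theta>0$, let $r_\theta(n)$ count the solutions in natural numbers of
\begin{equation}\label{eq:main}
n=x_1^3+x_2^3+y_1^3+y_2^3,\qquad y_1,y_2\le n^\theta .
\end{equation}
Theorem 1.1 of \cite{Lee} states that if $\theta\ge192/869$, then $r_\theta(n)\ge1$ for almost all $n$. Since $7/32<192/869$, that result is contained in the following one.

\begin{thm}\label{thm:main}
Let $\theta\ge7/32$. Then the number of natural numbers $n\le N$ with $r_\theta(n)=0$ is $O(N^{999/1000})$.
\end{thm}

Lee takes both $x_1$ and $x_2$ of order $n^{1/3}$. His proof draws on a sixth moment estimate for smooth Weyl sums, on restricted seventh and eighth moment estimates from \cite{BW}, and on Vaughan's eighth moment bound \cite{Vau86}, and it prunes the arcs in three separate stages. None of these estimates is used here, and neither are smooth numbers or Weil's bound for exponential sums. Lee also proves, by a separate argument, an asymptotic formula for $1/4<\theta<1/3$, which we do not revisit. The equation \eqref{eq:main} was studied further by Br\"udern \cite{Bru12}. We have seen only the opening of that paper, so we claim no novelty for our exponent and cannot exclude some overlap in method.

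The simplification comes from making $x_2$ somewhat smaller than $n^{1/3}$. This confines $x_1$ to a short interval, whose position we are free to vary. On average over that position, Weyl differencing saves as large a factor in the short exponential sum as it would in a sum of full length. The saving that we need, however, is now governed by the size of $x_2$, and so has become smaller.

The ingredients are classical in origin. Diminishing ranges go back to Hardy and Littlewood, and averaging over shifts to van der Corput. Estimates for differenced cubic sums like the one behind Lemma \ref{lem:weyl} occur in work of Davenport \cite{Dav50} and Vaughan \cite{Vau85}. Lemma \ref{lem:mean} is a weak form of Davenport's mean value estimate in \cite{Dav}, and Lemma \ref{lem:prune} adapts the pruning argument of Br\"udern \cite{Bru88}. All three lemmas are proved in full.

In section 2 we set up the Hardy--Littlewood method and state the textbook results that we quote. Section 3 deals with the major arcs, and section 4 contains the three lemmas. These are combined in section 5 to bound the minor arc contribution and to prove Theorem \ref{thm:main}.

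We write $e(z)=e^{2\pi iz}$ and $\T=\mathbb{R}/\mathbb{Z}$, and $\|z\|$ is the distance from $z$ to the nearest integer. An estimate involving $\varepsilon$ holds for every $\varepsilon>0$, with an implied constant that may depend on $\varepsilon$. All other implied constants are absolute.

\section{Existence of representations}

Let $N$ be a large real number, and put
\[
P=N^{1/3},\qquad Q=P^{7/8},\qquad R=P^{21/32},\qquad H=P^{5/8},\qquad L=P^{1/10}.
\]
Thus $R=N^{7/32}$, and
\begin{equation}\label{eq:rel}
HP^2=Q^3=R^4,\qquad P^{1/2}\le H\le R\le Q.
\end{equation}
Our generating functions are
\[
f_m(\alpha)=\sum_{m<x\le m+H}e(\alpha x^3),\quad
g(\alpha)=\sum_{Q<x\le2Q}e(\alpha x^3),\quad
h(\alpha)=\sum_{0<y\le R}e(\alpha y^3),
\]
where $m$ is a natural number. For $N<n\le2N$ and measurable $\mathfrak{B}\subseteq\T$, set
\[
\rho_m(n;\mathfrak{B})=\int_{\mathfrak{B}}f_m(\alpha)g(\alpha)h(\alpha)^2e(-n\alpha)\dd\alpha .
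\]
If $\theta\ge7/32$, then $\rho_m(n;\T)$ counts some of the solutions of \eqref{eq:main}. It therefore vanishes for every $m$ when $r_\theta(n)=0$. We call an integer $m$ \textit{admissible} for $n$ if
\[
n^{1/3}-3H/2\le m\le n^{1/3}-H.
\]
Each $n\in(N,2N]$ has at least $H/3$ admissible integers, all lying in $[P/2,2P]$.

The \textit{major arcs} $\mathfrak{P}\subseteq\T$ consist of the points $a/q+\beta$ with
\[
1\le a\le q\le L,\qquad(a,q)=1,\qquad|\beta|\le LQ^{-3}.
\]
These arcs are disjoint and have total measure $O(L^3Q^{-3})$. The \textit{minor arcs} are $\mathfrak{p}=\T\setminus\mathfrak{P}$. To subdivide them, for $1\le X\le P$ we let $\mathfrak{M}(X)$ consist of the points $a/q+\beta$ with
\[
1\le a\le q\le X,\qquad(a,q)=1,\qquad|\beta|\le X/(qQ^3).
\]
The set $\mathfrak{M}(X)$ increases with $X$, and $\mathfrak{M}(L)\subseteq\mathfrak{P}$.

Besides Dirichlet's approximation theorem and the divisor bound, we quote the following results. Suppose that $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$. Then for $U,V\ge1$, Lemma 2.2 of \cite{Vau} gives
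\begin{equation}\label{eq:min}
\sum_{1\le l\le U}\min\{V,\|\alpha l\|^{-1}\}\ll UV\Big(\frac1q+\frac1V+\frac{q}{UV}\Big)\log(2Uq),
\end{equation}
and Weyl's inequality (Lemma 2.4 of \cite{Vau}) gives
\begin{equation}\label{eq:weyl}
|h(\alpha)|^4\ll R^{4+\varepsilon}(q^{-1}+R^{-1}+qR^{-3}).
\end{equation}
Hua's lemma (Lemma 2.5 of \cite{Vau}) states that
\begin{equation}\label{eq:hua}
\int_\T|h(\alpha)|^4\dd\alpha\ll R^{2+\varepsilon},\qquad
\int_\T|h(\alpha)|^8\dd\alpha\ll R^{5+\varepsilon}.
\end{equation}
Finally, let
\[
S(q,a)=\sum_{r=1}^qe(ar^3/q),\qquad
A(q,n)=\sum_{\substack{a=1\\(a,q)=1}}^q\big(q^{-1}S(q,a)\big)^4e(-an/q).
\]
For all natural numbers $n$ and all $U\ge1$, the singular series for four cubes satisfies
\begin{equation}\label{eq:series}
\sum_{q\le U}q^{1/3}|A(q,n)|\ll(nU)^\varepsilon,\qquad
\mathfrak{S}(n)=\sum_{q=1}^\infty A(q,n)\gg1.
\end{equation}
The first bound is Lemma 4.8 of \cite{Vau}. For the second, see Exercise 3 in section 4.6 of \cite{Vau}, or equation (1.3) of \cite{Kaw}.

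\section{Major arc estimate}

In this section $N<n\le2N$, and $m$ is admissible for $n$. By periodicity, the sum of $e(ax^3/q)$ over an interval of length $t$ is $q^{-1}S(q,a)t+O(q)$. Hence, for $0\le U<V$, partial summation gives
\[
\sum_{U<x\le V}e\big((a/q+\beta)x^3\big)=\frac{S(q,a)}{q}\int_U^Ve(\beta t^3)\dd t+O\big(q+q|\beta|(V^3-U^3)\big).
\]
By \eqref{eq:rel}, each of our three generating functions has $V^3-U^3\ll Q^3$, so the error is $O(L^2)$ on $\mathfrak{P}$. There we also have
\[
\int_0^Re(\beta t^3)\dd t=R+O(|\beta|R^4)=R+O(L).
\]
Write
\[
u(\beta)=\int_m^{m+H}e(\beta t^3)\dd t,\qquad v(\beta)=\int_Q^{2Q}e(\beta t^3)\dd t.
\]
As $H\le R\le Q$, we find for $\alpha=a/q+\beta\in\mathfrak{P}$ that
\[
f_m(\alpha)g(\alpha)h(\alpha)^2=\big(q^{-1}S(q,a)\big)^4R^2u(\beta)v(\beta)+O(L^2QR^2).
\]
Consequently
\begin{equation}\label{eq:major}
\rho_m(n;\mathfrak{P})=R^2J\sum_{q\le L}A(q,n)+O(L^5Q^{-2}R^2),
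\end{equation}
where
\[
J=\int_{|\beta|\le LQ^{-3}}u(\beta)v(\beta)e(-n\beta)\dd\beta .
\]

The first bound in \eqref{eq:series}, applied on dyadic ranges, shows that the terms with $q>L$ contribute $O(N^\varepsilon L^{-1/3})$ to $\mathfrak{S}(n)$. By the second bound, the sum over $q$ in \eqref{eq:major} is therefore $\gg1$.

To evaluate $J$, substitute $s=t^3$. This exhibits $u$ and $v$ as the Fourier transforms of $\frac13s^{-2/3}$ restricted to $[m^3,(m+H)^3]$ and to $[Q^3,8Q^3]$, respectively. Integration by parts gives $u(\beta)v(\beta)\ll(PQ\beta)^{-2}$, so extending the integral $J$ to the whole line changes it by $O(HQ^{-2}L^{-1})$. By Fourier inversion,
\[
J=\frac13\int_I(n-t^3)^{-2/3}\dd t+O(HQ^{-2}L^{-1}),
\]
where $I$ is the set of $t\in[m,m+H]$ with $Q^3\le n-t^3\le8Q^3$.

The set $I$ contains every $t$ with $H/2\le n^{1/3}-t\le H$. Indeed, such a $t$ lies in $[m,m+H]$ because $m$ is admissible. Moreover, in the product
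\[
n-t^3=(n^{1/3}-t)(n^{2/3}+n^{1/3}t+t^2)
\]
the last factor lies between $2P^2$ and $5P^2$, so that $Q^3\le n-t^3\le5Q^3$. It follows that $J\gg HQ^{-2}$. Since $L^5=o(H)$ and $Q^{-2}R^2=Q^{-1/2}$, formula \eqref{eq:major} now yields the following.

\begin{prop}\label{prop:major}
If $N<n\le2N$ and $m$ is admissible for $n$, then
\[
|\rho_m(n;\mathfrak{P})|\gg HQ^{-1/2}.
\]
\end{prop}

\section{Auxiliary estimates}

On the minor arcs, the short sums $f_m$ will enter only through
\[
\Phi(\alpha)=\sum_{1\le m\le2P}|f_m(\alpha)|^2.
\]

\begin{lem}\label{lem:weyl}
If $1\le X\le P$ and $\alpha\notin\mathfrak{M}(X)$, then $\Phi(\alpha)\ll H^2P^{1+\varepsilon}X^{-1/2}$.
\end{lem}

\begin{proof}
Dirichlet's theorem provides coprime $a$ and $q$ with $1\le q\le Q^3/X$ and $|q\alpha-a|\le XQ^{-3}$. Then $|\alpha-a/q|\le q^{-2}$, and $q>X$ because $\alpha\notin\mathfrak{M}(X)$. Opening the square, we have
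\[
\Phi(\alpha)=\sum_{1\le i,j\le H}T_{ij},\qquad
T_{ij}=\sum_{1\le m\le2P}e\big(\alpha(m+i)^3-\alpha(m+j)^3\big).
\]
The terms with $i=j$ contribute $O(HP)$, which is acceptable since $X\le H^2$. For $i\ne j$, the phase is a quadratic polynomial in $m$ with leading coefficient $3\alpha(i-j)$. One Weyl differencing gives
\[
|T_{ij}|^2\ll P+\sum_{1\le k\le2P}\min\{P,\|6\alpha(i-j)k\|^{-1}\}.
\]
By the divisor bound, a natural number $l\le12HP$ equals $6|i-j|k$ for $O(HP^\varepsilon)$ triples $(i,j,k)$. Thus \eqref{eq:min} and the relation $HP^2=Q^3$ give
\begin{align*}
\sum_{i\ne j}|T_{ij}|^2
&\ll H^2P+HP^\varepsilon\sum_{1\le l\le12HP}\min\{P,\|\alpha l\|^{-1}\}\\
&\ll H^2P^{2+\varepsilon}(q^{-1}+P^{-1}+qQ^{-3})\ll H^2P^{2+\varepsilon}X^{-1}.
\end{align*}
Cauchy's inequality over the pairs $(i,j)$ completes the proof.
\end{proof}

The remaining two lemmas concern $g$ and $h$. Let $c(l)$ be the number of solutions of $x^3-z^3=l$ in integers $x,z\in(Q,2Q]$. Then
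\[
|g(\alpha)|^2=\sum_lc(l)e(\alpha l),
\]
and $c(0)\ll Q$. For $l\ne0$ we have $c(l)\ll Q^\varepsilon$, since $x-z$ divides $l$ and each value of $x-z$ leaves at most two choices for $z$. We shall also use the inequality
\begin{equation}\label{eq:gap}
|x^3-z^3|\ge3Q^2|x-z|\qquad(x,z>Q).
\end{equation}

\begin{lem}\label{lem:mean}
We have
\[
\int_\T|g(\alpha)^2h(\alpha)^4|\dd\alpha\ll Q^{5/2+\varepsilon}.
\]
\end{lem}

\begin{proof}
Write $|h(\alpha)|^4=\sum_lb(l)e(-\alpha l)$, so that $b(l)=0$ for $|l|>2R^3$ and the integral equals $\sum_lb(l)c(l)$. By \eqref{eq:hua},
\[
b(0)\ll R^{2+\varepsilon},\qquad\sum_lb(l)^2\ll R^{5+\varepsilon}.
\]
By \eqref{eq:gap}, only $O(R^3/Q)$ pairs $x,z\in(Q,2Q]$ satisfy $0<|x^3-z^3|\le2R^3$. Hence
\[
\sum_{0<|l|\le2R^3}c(l)^2\ll Q^{\varepsilon-1}R^3.
\]
Separating the term $l=0$ and applying Cauchy's inequality to the rest, we obtain
\[
\sum_lb(l)c(l)\ll Q^\varepsilon(QR^2+Q^{-1/2}R^4).
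\]
Both terms in parentheses equal $Q^{5/2}$.
\end{proof}

\begin{lem}\label{lem:prune}
If $1\le X\le P$, then
\[
\int_{\mathfrak{M}(X)}|g(\alpha)^2h(\alpha)^4|\dd\alpha\ll Q^{2+\varepsilon}X^{15/32}.
\]
\end{lem}

\begin{proof}
On the arc of $\mathfrak{M}(X)$ centred at $a/q$, we have $|\alpha-a/q|\le q^{-2}$ and $q\le X\le R^2$. Hence \eqref{eq:weyl} gives $|h(\alpha)|^4\ll R^{4+\varepsilon}(1+X/R)/q$ there. On dropping the condition $(a,q)=1$, we see that the integral is
\[
\ll R^{4+\varepsilon}(1+X/R)\sum_{q\le X}W(q),
\]
where
\[
W(q)=\frac1q\sum_{a=1}^q\int_{|\beta|\le X/(qQ^3)}|g(a/q+\beta)|^2\dd\beta .
\]
The average over $a$ retains only the frequencies divisible by $q$, so
\[
W(q)=\sum_{l:\,q\mid l}c(l)\int_{|\beta|\le X/(qQ^3)}e(\beta l)\dd\beta
\ll\frac{X}{qQ^2}+\sum_{\substack{l\ne0\\ q\mid l}}\frac{c(l)}{|l|}.
\]
The divisor bound and \eqref{eq:gap} now show that
\[
\sum_{q\le X}W(q)\ll\frac{X\log(2X)}{Q^2}+Q^{\varepsilon-2}\sum_{Q<z<x\le2Q}\frac1{x-z}\ll Q^{2\varepsilon-1}(1+X/Q).
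\]
As $R^4=Q^3$, the integral is $O\big(Q^{2+\varepsilon}(1+X/Q)(1+X/R)\big)$. Finally, $X\le P$ implies that $X/Q\le X^{1/8}$ and $X/R\le X^{11/32}$, and $1/8+11/32=15/32$.
\end{proof}

\section{Minor arc estimate}

The saving $X^{-1/2}$ in Lemma \ref{lem:weyl} outweighs the factor $X^{15/32}$ in Lemma \ref{lem:prune}, so a single dyadic dissection suffices.

\begin{prop}\label{prop:minor}
We have
\[
\sum_{1\le m\le2P}\ \sum_{N<n\le2N}|\rho_m(n;\mathfrak{p})|^2\ll H^2P^{1+\varepsilon}Q^2L^{-1/32}.
\]
\end{prop}

\begin{proof}
By Bessel's inequality for each $m$, the left side is at most
\[
\int_{\mathfrak{p}}\Phi(\alpha)|g(\alpha)^2h(\alpha)^4|\dd\alpha .
\]
Since $\mathfrak{M}(L)\subseteq\mathfrak{P}$, the set $\mathfrak{p}$ is covered by $\T\setminus\mathfrak{M}(P)$ and the sets $\mathfrak{M}(2X)\setminus\mathfrak{M}(X)$, where $X$ runs over those of $P/2,P/4,P/8,\dots$ that exceed $L/2$. By Lemmas \ref{lem:weyl} and \ref{lem:mean}, the first set contributes
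\[
\ll H^2P^{1/2+\varepsilon}Q^{5/2}=H^2P^{1+\varepsilon}Q^2P^{-1/16}.
\]
By Lemmas \ref{lem:weyl} and \ref{lem:prune}, the set $\mathfrak{M}(2X)\setminus\mathfrak{M}(X)$ contributes
\[
\ll H^2P^{1+\varepsilon}Q^2X^{-1/32}.
\]
Summing the geometric series over $X$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the number of integers $n\in(N,2N]$ with $r_\theta(n)=0$. For each such $n$ and every $m$, we have $\rho_m(n;\mathfrak{p})=-\rho_m(n;\mathfrak{P})$. Proposition \ref{prop:major} therefore gives $|\rho_m(n;\mathfrak{p})|^2\gg H^2Q^{-1}$ for at least $H/3$ values of $m\le2P$. Comparing this with Proposition \ref{prop:minor}, we obtain
\[
EH^3Q^{-1}\ll H^2P^{1+\varepsilon}Q^2L^{-1/32}.
\]
Since $Q^3=HP^2$ and $L=N^{1/30}$, it follows that
\[
E\ll P^{3+\varepsilon}L^{-1/32}\ll N^{1-1/960+\varepsilon}.
\]
In particular $E\ll N^{999/1000}$. Applying this with $N/2,N/4,\dots$ in place of $N$ and adding the results proves the theorem.
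\end{proof}

\end{document}
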